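\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\MOP}{\mathsf{MOP}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[On the Baire property of function spaces $C_k(X)$]{On the Baire property of function spaces $C_k(X)$ over stratifiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54C35; Secondary 54E52, 54E20}
\keywords{Baire space, compact-open topology, Moving Off Property, stratifiable space}

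\begin{abstract}
We give a short elementary proof that for every stratifiable space $X$ the Baire property of the function space $C_k(X)$ is equivalent to the Moving Off Property of $X$. The main theorem of Banakh and Wang on these function spaces is an immediate consequence. A separate example shows that the equivalence can fail for a countable regular space which is not stratifiable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

The motivation for this paper is a theorem of Banakh and Wang \cite{BW}, which belongs to the long-standing problem of reading the Baire property of $C_k(X)$ off the topology of $X$. As usual, $C_k(X)$ stands for the set of continuous functions $X\to\IR$ with the compact-open topology, and a space is {\em Baire} when countable intersections of its dense open subsets are dense. All our spaces are Hausdorff.

We say that a family $\F$ of subsets of a space $X$ is
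\begin{itemize}
\item {\em moving off} if every compact subset of $X$ is disjoint from some non-empty member of $\F$;
\item {\em discrete} if $X$ is covered by open sets, none of which intersects two members of $\F$;
\item {\em strongly discrete} if the sets $F\in\F$ can be enlarged to open sets $O_F$ forming a discrete indexed family $(O_F)_{F\in\F}$.
\end{itemize}
The {\em Moving Off Property} ($\MOP$) of $X$ means that an infinite strongly discrete subfamily can be extracted from any moving off family of compact subsets of $X$. Gruenhage and Ma \cite{GMa} introduced this property and proved that it is necessary for $C_k(X)$ to be Baire. The converse is known as their conjecture.

\begin{conjecture}[Gruenhage, Ma]\label{h:GMa}
Every Tychonoff space $X$ with $\MOP$ has Baire function space $C_k(X)$.
\end{conjecture}

Conjecture~\ref{h:GMa} holds for $q$-spaces \cite{GMa}, for subspaces of linearly ordered spaces \cite{GG}, and for closed images of first-countable paracompact spaces, in particular for La\v snev spaces \cite{Hughes}. A recent result of Gabriyelyan, Osipov and Reznichenko \cite[Corollary 6.7]{GOR} implies it for $k_\IR$-spaces, that is, for spaces on which a real function is continuous as soon as it is continuous on compact sets.

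The theorem of Banakh and Wang concerns stratifiable spaces. A regular space $X$ is {\em stratifiable} if its points $x$ have neighborhoods $U_0(x)\supset U_1(x)\supset\cdots$ such that, with the notation $U_n[A]=\bigcup_{x\in A}U_n(x)$,
\begin{equation}\label{eq:s}
F=\bigcap_{n\in\w}\overline{U_n[F]}\quad\mbox{for every closed set $F\subset X$}.
\end{equation}
Let $X'$ be the set of non-isolated points of $X$. The following statement is Theorem~1.2 of \cite{BW}.

\begin{theorem}[Banakh, Wang]\label{t:BW}
If $X$ is stratifiable, then the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $C_k(X)$ is Baire;
\item[\textup{(2)}] $X$ has $\MOP$ and $C_k(X')$ is Baire.
\end{enumerate}
\end{theorem}

By induction they deduced Conjecture~\ref{h:GMa} for stratifiable scattered spaces of finite scattered height. The result on $k_\IR$-spaces does not cover this class: for a free ultrafilter $p$, the space $\w\cup\{p\}\subset\beta\w$ belongs to it and has $\MOP$, but is not a $k_\IR$-space.

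The proof in \cite{BW} constructs a retraction $X\to X'$ in order to split $C_k(X)$ into the product of $C_k(X')$ and the space of functions vanishing on $X'$. The second factor is shown to be Baire by means of two topological games, and to have countable cellularity by the $\Delta$-Lemma. A theorem on products of Baire spaces completes the argument.

We need none of these steps. It turns out to be easier to ignore the set $X'$ and prove a stronger statement, which is our principal result.

\begin{theorem}\label{t:main}
A stratifiable space $X$ has $\MOP$ if and only if $C_k(X)$ is Baire.
\end{theorem}

Both $\MOP$ and stratifiability pass to closed subspaces, so we obtain

\begin{corollary}\label{c:closed}
If $X$ is stratifiable and $C_k(X)$ is Baire, then $C_k(Z)$ is Baire for every closed subspace $Z\subset X$.
\end{corollary}

Theorem~\ref{t:BW} follows by taking $Z=X'$. Corollaries 1.3 and 1.4 of \cite{BW}, on iterated derived sets and on scattered spaces, are special cases of these two statements as well. The further results of \cite{BW}, on functions with values in more general spaces, are not treated here.

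Section~\ref{s:carriers} contains two short lemmas, and Section~\ref{s:main} derives from them the three results stated above. Given countably many dense open sets in $C_k(X)$, we find a series whose subseries sums define a continuous map from the Cantor set to $C_k(X)$, under which each of the given sets has dense preimage. Apart from the definitions, the proof uses only Urysohn's Lemma and the Baire Theorem for the Cantor set.

Several ingredients have predecessors. Deriving the Baire property from convergent subseries is an idea of Burzyk, Kli\'s and Lipecki \cite{BKL}, see also \cite{Burzyk} and \cite{GOR}, and applying the Baire Theorem to the Cantor set of all subseries is a classical device. The way we diagonalize a sequence of discrete families is a simplified form of the trick in \cite[Lemma 2.3]{BW}. There it serves a game characterization modeled on \cite[Theorem 2.3]{GMa}, and a similar trick was used by Nyikos \cite{Nyikos} for Fr\'echet--Urysohn groups. The feature of stratifiable spaces behind Lemma~\ref{l:sum} is essentially their monotone countable paracompactness \cite{GKS}. Our contribution is to combine these ideas through the observation that a compact set $A$ has a suitable neighborhood $U_n[A]$ which can be fixed {\em before} we know in which discrete family $A$ will appear.

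The neighborhoods supplied by $\MOP$ are available only afterwards, and they cannot serve as a substitute. Indeed, Conjecture~\ref{h:GMa} fails in general.

\begin{example}\label{ex}
There is a countable regular space $X$ with $\MOP$ such that $C_k(X)$ is not Baire.
\end{example}

This space is constructed in Section~\ref{s:example}, on which the proofs of the theorems do not depend.

\section{Carriers of continuous functions on stratifiable spaces}\label{s:carriers}

In this section $X$ is a stratifiable space with fixed neighborhoods $U_n(x)$ satisfying \eqref{eq:s}. Passing to interiors, we assume that they are open. The space $X$ is normal, since disjoint closed sets $E,F$ have the disjoint neighborhoods $\bigcup_n\big(U_n[E]\setminus\overline{U_n[F]}\big)$ and $\bigcup_n\big(U_n[F]\setminus\overline{U_n[E]}\big)$. We regard $C_k(X)$ as a topological vector space with the topology of uniform convergence on compact sets.

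\begin{definition}
Let $n\in\w$. An {\em $n$-carrier} of a function $h\in C_k(X)$ is a non-empty compact set $A\subset X$ such that $|h|\le 2^{-n}$ on $X\setminus U_n[A]$.
\end{definition}

\begin{lemma}\label{l:move}
If $X$ is not compact, then for every dense open set $W\subset C_k(X)$ and every $n\in\w$ the $n$-carriers of functions $h\in W$ form a moving off family.
\end{lemma}

\begin{proof}
Let $K\subset X$ be compact and take a point $p\in X\setminus K$. Since $W$ is dense, it contains a function $g$ with $|g|<2^{-n}$ on $K$. Since $W$ is open, there is a compact set $L\subset X$ such that $W$ contains all continuous functions equal to $g$ on $L$. Put
$$B=\{x\in X:|g(x)|\ge 2^{-n}\}\quad\mbox{and}\quad A=(B\cap L)\cup\{p\}.$$
The set $A$ is compact and disjoint from $K$. The closed set $B\setminus U_n[A]$ is disjoint from $L$, so some continuous function $\varphi:X\to[0,1]$ equals $0$ on $B\setminus U_n[A]$ and $1$ on $L$. Then $h=\varphi g$ belongs to $W$, and $A$ is an $n$-carrier of $h$.
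\end{proof}

For an infinite set $M\subset\w$ we identify the power set $\mathcal P(M)$ with the Cantor set $\{0,1\}^M$.

\begin{lemma}\label{l:sum}
Let $M\subset\w$ be infinite and for each $n\in M$ let $A_n$ be an $n$-carrier of a function $h_n\in C_k(X)$. If the indexed family $(A_n)_{n\in M}$ is discrete, then the map
$$\Phi:\mathcal P(M)\to C_k(X),\quad \Phi:T\mapsto\sum_{n\in T}h_n,$$
is well-defined and continuous.
\end{lemma}

\begin{proof}
Below $n$ ranges over $M$. Fix $x\in X$. By discreteness, for some $m$ the set $F=\bigcup_{n\ge m}A_n$ is closed and does not contain $x$. By \eqref{eq:s}, there is $k\ge m$ with $x\notin\overline{U_k[F]}$. For $n\ge k$ we have $U_n[A_n]\subset U_k[F]$, so $|h_n|\le 2^{-n}$ on the neighborhood $X\setminus\overline{U_k[F]}$ of $x$.

Thus the series $\sum_n|h_n|$ converges uniformly near each point, and hence on each compact set. In particular, every $\Phi(T)$ is a continuous function. If two sets $T,T'\subset M$ agree below $k$, then $|\Phi(T)-\Phi(T')|\le\sum_{n\ge k}|h_n|$, which gives the continuity of $\Phi$.
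\end{proof}

\section{A function space characterization of $\MOP$ in stratifiable spaces}\label{s:main}

In this section we prove the two implications of Theorem~\ref{t:main} and deduce Theorem~\ref{t:BW}.

\begin{lemma}\label{l:B1}
If a stratifiable space $X$ has $\MOP$, then $C_k(X)$ is Baire.
\end{lemma}

\begin{proof}
For compact $X$ the space $C_k(X)$ is a Banach space, so assume that $X$ is not compact. If $C_k(X)$ is not Baire, then by translation it has a meager neighborhood $V$ of zero, and $C_k(X)=\bigcup_{n\ge1}nV$ is meager. It therefore suffices to show that any decreasing sequence $(G_n)_{n\in\w}$ of dense open subsets of $C_k(X)$ has a common point.
\smallskip

By recursion on $n\in\w$ we choose sequences of functions $(h_{n,i})_{i\in\w}$ and of compact sets $(A_{n,i})_{i\in\w}$. At step $n$, let $S_n$ be the finite set of sums of all subfamilies of $(h_{m,i})_{m,i<n}$, including the empty sum $0$. The set $\bigcap_{s\in S_n}(G_n-s)$ is open and dense. Applying Lemma~\ref{l:move} to it and then using $\MOP$, we get a discrete sequence $(A_{n,i})_{i\in\w}$ and functions $h_{n,i}$ such that $A_{n,i}$ is an $n$-carrier of $h_{n,i}$ and
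\begin{equation}\label{eq:G}
S_n+h_{n,i}\subset G_n\quad\mbox{for all $i\in\w$}.
\end{equation}

The family $\{A_{0,n}\cup A_{n,i}:n,i\in\w\}$ is moving off. Indeed, a compact set meets only finitely many members of a discrete family, so it misses some $A_{0,n}$ and, for this $n$, some $A_{n,i}$. By $\MOP$, our family has an infinite discrete subfamily. Its members are pairwise disjoint and the sets $A_{0,n}$ are non-empty, so no two of them have the same index $n$. Hence there are an infinite set $M\subset\w$ and numbers $i(n)$, $n\in M$, such that $(A_{n,i(n)})_{n\in M}$ is discrete. Let $\Phi:\mathcal P(M)\to C_k(X)$ be the continuous map given by Lemma~\ref{l:sum} for the functions $h_n=h_{n,i(n)}$.
\smallskip

Fix $k\in\w$ and a finite set $T\subset M$. If $n\in M$ exceeds $k$ and all the numbers $m,i(m)$ with $m\in T$, then $\Phi(T)\in S_n$, and \eqref{eq:G} gives
$$\Phi(T\cup\{n\})=\Phi(T)+h_n\in G_n\subset G_k.$$
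The sets $T\cup\{n\}$ converge to $T$ as $n\to\infty$, and the finite sets are dense in $\mathcal P(M)$. So each of the open sets $\Phi^{-1}(G_k)$ is dense in the Cantor set $\mathcal P(M)$. By the Baire Theorem they have a common point, and its image under $\Phi$ lies in $\bigcap_{k\in\w}G_k$.
\end{proof}

The other implication is due to Gruenhage and Ma \cite[Theorem 2.1]{GMa}. We include the standard argument for completeness.

\begin{lemma}[Gruenhage, Ma]\label{l:B2}
If $X$ is a Tychonoff space and $C_k(X)$ is Baire, then $X$ has $\MOP$.
\end{lemma}

\begin{proof}
Let $\F$ be a moving off family of compact sets, which we may assume to be non-empty. For $n\in\w$ consider the open set
$$G_n=\{f\in C_k(X):\min f(A)>n\mbox{ for some }A\in\F\}.$$
Given $f\in C_k(X)$ and a compact set $K$, take $A\in\F$ disjoint from $K$ and $\varphi\in C_k(X)$ equal to $0$ on $K$ and $1$ on $A$. For large $c$ the function $f+c\varphi$ lies in $G_n$ and equals $f$ on $K$. So $G_n$ is dense.

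Take $f\in\bigcap_nG_n$ and choose inductively $A_k\in\F$ with $\min f(A_{k+1})>\max f(A_k)+3$. The preimages under $f$ of the intervals $(\min f(A_k)-1,\max f(A_k)+1)$ witness that the infinite family $\{A_k\}_{k\in\w}$ is strongly discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, Corollary~\ref{c:closed} and Theorem~\ref{t:BW}]
Theorem~\ref{t:main} is the conjunction of Lemmas~\ref{l:B1} and \ref{l:B2}.

Let $Z$ be a closed subspace of a stratifiable space $X$ with Baire $C_k(X)$. The neighborhoods $U_n(z)\cap Z$ show that $Z$ is stratifiable. A moving off family in $Z$ is moving off in $X$, because $K\cap Z$ is compact for every compact $K\subset X$. Since $X$ has $\MOP$, so does $Z$. Hence $C_k(Z)$ is Baire, which proves Corollary~\ref{c:closed}.

In Theorem~\ref{t:BW}, condition (2) implies (1) by Lemma~\ref{l:B1}. Condition (1) implies (2) by Lemma~\ref{l:B2} and Corollary~\ref{c:closed}, applied to the closed set $Z=X'$.
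\end{proof}

\section{A countable space with $\MOP$ whose function space is not Baire}\label{s:example}

In this section we construct Example~\ref{ex}, which shows that stratifiability cannot be dropped from Theorem~\ref{t:main}.

Give $\w+1$ the order topology. Let $Y$ be the countable set of all functions $y:\w\to\w+1$ with finite support $\supp(y)=\{i\in\w:y(i)\ne\w\}$, endowed with the box topology. It is the union of the compact sets
$$K_n=\{y\in Y:y(i)=\w\mbox{ for all }i\ge n\}\cong(\w+1)^n.$$
Denote the only point of $K_0$ by $o$. For $d:\w\to\w$ let $O_d$ be the set of all $y\in Y$ for which there exists $j\in\w$ such that
\begin{equation}\label{eq:O}
y(j)=d(j),\quad\mbox{and}\quad d(i)\le j\ \mbox{ for every $i$ with }y(i)<d(i).
\end{equation}
Whether $y\in O_d$ depends only on which of the relations $<,=,>$ holds between $y(i)$ and $d(i)$ for each $i$. These relations are constant on an open box around $y$, so $O_d$ is clopen in $Y$. Also $\bigcap_dO_d=\emptyset$, since $y\notin O_d$ when $d$ differs from $y$ at every coordinate.

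Let $X=Y\cup\{\infty\}$, where $Y$ is an open subspace and the sets $\{\infty\}\cup(O_{d_1}\cap\dots\cap O_{d_m})$ form a neighborhood base at $\infty$. The space $X$ is Hausdorff and has a base of clopen sets. Being countable and regular, it is normal.

\begin{lemma}\label{l:E1}
For every infinite set $J\subset\w$ the point $\infty$ lies in the closure of the set $Y_J=\{y\in Y:\supp(y)\subset J\}$.
\end{lemma}

\begin{proof}
Take any $d_1,\dots,d_m:\w\to\w$. After renumbering them and passing to an infinite subset of $J$, we have $d_1\le\dots\le d_m$ on $J$. Choose $j_1<\dots<j_m$ in $J$ with $d_m(j_l)\le j_{l+1}$ for $l<m$. Define $y\in Y_J$ with support $\{j_1,\dots,j_m\}$ by $y(j_l)=d_l(j_l)$.

Fix $r\le m$. If $y(i)<d_r(i)$, then $i=j_l$ for some $l<r$, and so $d_r(i)\le d_m(j_l)\le j_r$. Thus \eqref{eq:O} holds for $d=d_r$ and $j=j_r$. Therefore $y\in O_{d_1}\cap\dots\cap O_{d_m}$.
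\end{proof}

\begin{lemma}\label{l:E2}
Every compact subset of $X$ lies in some $K_n\cup\{\infty\}$, and $X$ has $\MOP$.
\end{lemma}

\begin{proof}
We claim that for any numbers $0=n_0<n_1<\cdots$ and any compact sets $A_k\subset K_{n_{k+1}}\setminus K_{n_k}$ the family $(A_k)_{k\in\w}$ is discrete in $X$. Put $I_k=\{i\in\w:n_k\le i<n_{k+1}\}$. The support of each $y\in A_k$ meets $I_k$. By compactness, there is an integer $m_k\ge n_{k+1}$ such that each $y\in A_k$ satisfies $y(i)<m_k$ for some $i\in I_k$. Let $d:\w\to\w$ be equal to $m_k$ on $I_k$ for all $k$.

If \eqref{eq:O} held for some $y\in A_k$ and $j\in\w$, we would have $j\ge m_k\ge n_{k+1}$ and hence $y(j)=\w\ne d(j)$, a contradiction. So the neighborhood $\{\infty\}\cup O_d$ of $\infty$ misses every $A_k$. Next, the open box $\{y\in Y:y(i)\ge d(i)\mbox{ for all }i\ge n_k\}$ contains $K_{n_k}$ and misses $A_l$ for all $l\ge k$. Hence the disjoint closed sets $A_k$ form a locally finite family, which proves the claim.

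If a set $C\subset X$ lies in no $K_n\cup\{\infty\}$, then the claim, applied to singletons, yields an infinite closed discrete subset of $C$. So $C$ is not compact.

Now let $\F$ be a moving off family of compact sets. Starting with $n_0=0$, choose inductively a non-empty set $A_k\in\F$ disjoint from $K_{n_k}\cup\{\infty\}$ and a number $n_{k+1}>n_k$ with $A_k\subset K_{n_{k+1}}$. The family $(A_k)_{k\in\w}$ is discrete by the claim. By the Tietze Theorem, some $f\in C_k(X)$ equals $k$ on $A_k$ for every $k$. The sets $\{x\in X:|f(x)-k|<\frac13\}$ show that this family is strongly discrete.
\end{proof}

\begin{lemma}\label{l:E3}
The function space $C_k(X)$ is not Baire.
\end{lemma}

\begin{proof}
Let $r_j:K_{j+1}\to K_j$ be the retraction that changes the $j$-th coordinate to $\w$. Define continuous seminorms $p_j$ and open sets $G_n$ in $C_k(X)$ by
$$p_j(f)=\max_{y\in K_{j+1}}|f(y)-f(r_j(y))|,\qquad G_n=\bigcup_{j\ge n}\{f\in C_k(X):p_j(f)<2^{-n}\}.$$
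For any $f\in C_k(X)$ and $j\in\w$, the Tietze Theorem gives $g\in C_k(X)$ with $g=f\circ r_j$ on $K_{j+1}$ and $g(\infty)=f(\infty)$. Then $p_j(g)=0$ and $g=f$ on $K_j\cup\{\infty\}$. By Lemma~\ref{l:E2}, each $G_n$ is therefore dense.

Let $f\in\bigcap_nG_n$ and $\e>0$. Since $\liminf_jp_j(f)=0$, there is an infinite set $J\subset\w$ with $\sum_{j\in J}p_j(f)<\e$. Removing the points of the support of $y\in Y_J$ one at a time, the largest first, we get
$$|f(y)-f(o)|\le\sum_{j\in\supp(y)}p_j(f)<\e.$$
Lemma~\ref{l:E1} now gives $|f(\infty)-f(o)|\le\e$. As $\e$ was arbitrary, the set $\bigcap_nG_n$ misses the non-empty open set $\{f\in C_k(X):f(\infty)\ne f(o)\}$.
\end{proof}

Lemmas~\ref{l:E2} and \ref{l:E3} show that $X$ has the properties stated in Example~\ref{ex}.

\end{document}
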